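\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\U{\mathcal{U}}
\newcommand\V{\mathcal{V}}
\newcommand\X{\mathcal{X}}
\newcommand\Dd{\mathcal{D}}
\newcommand\Oo{\mathcal{O}}
\newcommand\Ll{\mathcal{L}}
\newcommand\nn{\mathbf{n}}
\newcommand\jx{\langle\xi\rangle}
\def\bOmega{\overline\Omega}
\def\ve{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Stable singular patterns]{Stable singular patterns in a\\ reaction-diffusion-ODE system}
\author{Claude}
\date{Autonomous unpublished manuscript}

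\begin{abstract}
The purpose of this work is to find patterns which persist when a reaction-diffusion equation is coupled with an autocatalytic ordinary differential equation, a setting where Turing patterns are known to be unstable. We study the Gray-Scott system with an immobile activator in a bounded domain of any dimension, and we prove that it has stable patterns of a singular kind. For an open set of smooth initial data, the activator grows without bound and converges to an explicit measure carried by a $C^{2,\alpha}$ hypersurface. Such open sets exist for all values of the parameters. Any prescribed closed hypersurface can be approximated by the limiting ones, provided the diffusion is fast enough. Across the hypersurface, the solution is asymptotically self-similar. It grows exponentially, at a rate which depends on the point and solves a nonlinear eigenvalue problem. The proof rests on an energy estimate which shows that the short-wave instability costs only finitely many derivatives.
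\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the long-time behavior of pattern-forming systems in which the activator does not move. They consist of an ordinary differential equation at each point of a domain, coupled to one reaction-diffusion equation, and they describe, for instance, cells which stay in place and consume a diffusing growth factor.

In the theory initiated by Turing \cite{Turing}, a constant steady state loses its stability because of diffusion, and solutions are expected to approach a stable non-constant steady state. Marciniak-Czochra, Karch and Suzuki \cite{MKS13,MKS17} discovered that the second half of this scenario fails if the activator is immobile. The autocatalysis which is needed for the Turing instability puts continuous spectrum in the right half-plane, and this makes the non-constant regular steady states unstable as well. Systems with several ordinary differential equations are treated in \cite{CMKS22}. For some nonlinearities, in particular those with hysteresis, there remain stable steady states with jumps \cite{CMKS23,HMT17}. In the Gray-Scott model and in the model of early carcinogenesis, however, the discontinuous steady states are unstable too \cite[Sec.~3]{MKS17}. One is left with the question which patterns, if any, such systems can sustain.

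Simulations by H\"arting and Marciniak-Czochra \cite{HM14} show growing spikes which seem to approach Dirac masses. Unbounded growth was proved in \cite{MHKS18} for the shadow limit of the carcinogenesis model, where the diffusion coefficient is infinite, and it was conjectured there that solutions tend to unbounded patterns supported on null sets. For finite diffusion, some initial data with a cusp lead to blowup in finite time \cite{MKSZ16}. These results do not say whether the geometry of a singular pattern can withstand perturbations, and they give neither the shape of the spikes nor their growth rate at finite diffusion.

We answer these questions for the system of Gray-Scott type
\begin{align}
u_t&=-u+u^2v &&\text{for } x\in\bOmega,\ t>0,\label{eq1}\\
v_t&=D\Delta v-u^2v+\kappa-bv &&\text{for } x\in\Omega,\ t>0,\label{eq2}
\end{align}
in a bounded domain $\Omega\subset\R^N$, $N\ge1$, with a $C^\infty$ boundary, under the conditions
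\begin{equation}\label{ini}
\partial_\nu v=0\quad\text{on }\partial\Omega,\qquad u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0 .
\end{equation}
Here $D,\kappa,b$ are positive constants and $\nu$ is the outer normal of $\partial\Omega$.

The main results are Theorems \ref{thm:main} and \ref{thm:self}. The first one states that concentration of $u$ on a closed hypersurface is stable under smooth perturbations of the initial data. No symmetry and no condition on the curvature is required. The only assumption is that the flux of $v$ into the hypersurface is small compared with $\sqrt D$, and hypersurfaces with this property exist for all parameters. The second theorem gives the profile of the solution and its exact growth rate at each point of the hypersurface.

Stability may be unexpected here. If the activator has a small positive diffusion coefficient, stripes and rings of the Gray-Scott model are subject to breakup and zigzag instabilities \cite{KWW06,MK04}. Without that diffusion, nothing damps short waves, and the mechanism found in \cite{MKS17} acts on the crest of the solution at all times. The explanation is that a wave running along the crest is amplified only until the crest has become thinner than the wavelength. The width decreases exponentially, so the total amplification is a fixed power of the wave number, and sufficiently smooth data can afford it.

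To turn this into a proof, we derive an energy estimate for $k$ derivatives whose growth rate does not depend on $k$, and we interpolate it with sharp pointwise bounds. This scheme is borrowed from the work of Rodnianski and Speck \cite{RS18} and of Fournodavlos, Rodnianski and Speck \cite{FRS23} on stable Big Bang formation. We also use the fact, exploited in \cite{MKSZ16}, that \eqref{eq1} is linear in $1/u$. The scaling of the crest is that of the core problem for Gray-Scott spikes \cite{KWW06,MO00}, and the normalization of the profile by its Taylor coefficients is common in the study of self-similar shocks, see {\it e.g.}~\cite{BSV22}.

Section \ref{sec:main} contains the statements and Section \ref{sec:examp} gives examples. In Section \ref{sec:1d} we analyze the dynamics on a line which crosses the hypersurface. Section \ref{sec:reg} is devoted to the energy estimate. Both are combined in Section \ref{sec:proof}, where the theorems are proved. The initial data and the interpolation inequalities are described in two appendices.

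\section{Results and comments}\label{sec:main}

\subsection{Stability of singular patterns}

By a {\it wall} we mean a nonempty compact embedded hypersurface $\Gamma\subset\Omega$ without boundary, of class $C^{2,\alpha}$ for some $\alpha\in(0,1)$, with a unit normal field $\nn$. It need not be connected. For $N=1$ it is a finite set. Let $V_\Gamma$ be the solution of the linear problem
\begin{equation}\label{V}
D\Delta V+\kappa-bV=0\ \text{ in }\Omega\setminus\Gamma,\qquad V=0\ \text{ on }\Gamma,\qquad \partial_\nu V=0\ \text{ on }\partial\Omega .
\end{equation}
The one-sided {\it fluxes} and the total flux at $x\in\Gamma$ are
\[
J_\pm(x)=D\lim_{s\downarrow0}\frac{V_\Gamma(x\pm s\nn(x))}{s},\qquad J=J_++J_- .
\]
They are positive by the Hopf lemma. We call $(J\,dS_\Gamma,V_\Gamma)$, where $dS_\Gamma$ is the surface measure, the {\it singular pattern} carried by $\Gamma$. It is a stationary solution, in the sense of distributions, of the sum of equations \eqref{eq1} and \eqref{eq2}. The condition $V=0$ on $\Gamma$ replaces the relation $uv=1$ which holds for positive steady states.

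Denote by $\X$ the set of pairs $(u_0,v_0)$ of positive functions in $C^\infty(\bOmega)$ with $\partial_\nu v_0=0$.

\begin{theorem}[Stability of singular patterns]\label{thm:main}
There exist $J_*>0$, $\alpha\in(0,1)$ and $k\in\mathbb N$, depending only on $N$ and $b$, with the following property. Let $\Gamma_0$ be a wall of class $C^\infty$, with normal $\nn_0$, whose total flux $J^0$ satisfies
\begin{equation}\label{flux}
\max_{\Gamma_0}J^0\le J_*\sqrt D,
\end{equation}
and let $\delta>0$. Then there is a nonempty set $\Oo\subset\X$, open in $\X$ for the topology of $C^k(\bOmega)\times C^k(\bOmega)$, such that for each $(u_0,v_0)\in\Oo$ the solution of \eqref{eq1}--\eqref{ini} is global and there is a wall
\[
\Gamma=\{y+\phi_\infty(y)\nn_0(y)\,:\,y\in\Gamma_0\},\qquad \|\phi_\infty\|_{C^{2,\alpha}(\Gamma_0)}\le\delta,
\]
for which, as $t\to\infty$,
\begin{equation}\label{conv}
u(\cdot,t)\rightharpoonup J\,dS_\Gamma\ \text{ as measures on }\bOmega,\qquad v(\cdot,t)\to V_\Gamma\ \text{ uniformly}.
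\end{equation}
Moreover, $u(\cdot,t)\to0$ locally uniformly in $\bOmega\setminus\Gamma$, and the map $(u_0,v_0)\mapsto\phi_\infty$ is continuous from $\Oo$ to $C^2(\Gamma_0)$.
\end{theorem}

Thus stability refers to the family of singular patterns: a small perturbation of the data deforms the wall slightly, but does not break it. The set $\Oo$ is a neighborhood of an explicit thin ridge, see Appendix \ref{app:data}. Condition \eqref{flux} can be met either by taking fast diffusion or by taking a fine pattern.

\begin{prop}\label{prop:adm}
{\rm(a)} Every smooth wall satisfies \eqref{flux} for all sufficiently large $D$.

{\rm(b)} For every $\Omega$ and all $D,\kappa,b>0$, some smooth wall satisfies \eqref{flux}.
\end{prop}

\begin{cor}
For all values of the parameters and in every dimension, there is a nonempty $C^k$-open set of data in $\X$ whose solutions are global, unbounded, and converge to singular patterns.
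\end{cor}

\subsection{Self-similar growth}

Next, we describe how the limit \eqref{conv} is reached.

\begin{theorem}[Profile and growth rate]\label{thm:self}
Let $(u,v)$ and $\Gamma$ be as in Theorem \ref{thm:main}. For each $x\in\Gamma$ there are numbers $\gamma,\lambda>0$ and positive functions $\U,\V$ such that, with $\ve(t)=\lambda e^{-\gamma t}$,
\[
\ve(t)\,u\big(x+\ve(t)\xi\,\nn(x),t\big)\to\U(\xi),\qquad
\frac{v\big(x+\ve(t)\xi\,\nn(x),t\big)}{\ve(t)}\to\V(\xi)
\]
as $t\to\infty$, locally uniformly in $\xi\in\R$. For given $b$ and $D$, the triple $(\gamma,\U,\V)$ depends only on the two numbers $J_\pm(x)$. It solves the problem
\begin{equation}\label{profile}
\gamma(\xi\U)'=-\U+\U^2\V,\qquad D\V''=\U^2\V,\qquad D\V'(\pm\infty)=\pm J_\pm(x),
\end{equation}
and, with an absolute constant in the remainder,
\begin{equation}\label{gamma}
\gamma=1-\frac{J(x)^2}{\pi^2D}+O\Big(\frac{J(x)^4}{D^2}\Big).
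\end{equation}
In particular, $e^{-\gamma t}u(x,t)$ has a finite positive limit.
\end{theorem}

\begin{rem}
The exponent $\gamma$ is not determined by scaling, so this is self-similarity of the second kind in the sense of Barenblatt \cite{B96}. It differs from the value $1$ which corresponds to $D=\infty$, and it depends on the position of the whole wall through \eqref{V}. By \eqref{gamma}, to leading order, the crest grows fastest where it carries the least mass.
\end{rem}

\subsection{Rough perturbations}

The topology in Theorem \ref{thm:main} matters. In the supremum norm, the instability described in \cite{MKS17} is still present.

\begin{prop}\label{prop:rough}
Let $N\ge2$ and $(u_0,v_0)\in\Oo$. There are data $(\tilde u_0,v_0)\in\X$, with $\|\tilde u_0-u_0\|_\infty$ arbitrarily small, whose solutions do not satisfy \eqref{conv} for any wall which is a normal graph over $\Gamma_0$.
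\end{prop}

\begin{rem}
Three questions are not settled here. We do not know what happens when \eqref{flux} fails. We do not prove that solutions which start near the Turing-unstable constant state enter $\Oo$. Finally, Section \ref{sec:1d} uses the form of equation \eqref{eq1}, so the saturated growth term of the carcinogenesis model is not covered.
\end{rem}

Proposition \ref{prop:adm} is proved in Subsection \ref{sub:adm}. The remaining proofs are completed in Subsection \ref{sub:final}.

\section{Model examples}\label{sec:examp}

\subsection{Gray-Scott and Klausmeier models}
Consider the system
\[
u_t=-au+u^2v,\qquad v_t=D_1\Delta v-u^2v+\kappa_1-b_1v .
\]
For $\kappa_1=b_1<a$ it is the Gray-Scott model \cite{GS83} with an immobile activator, as in \cite[Sec.~3.1]{MKS17}. For $b_1=1$ it has the kinetics of Klausmeier's vegetation model \cite{K99}, with diffusing water and no dispersal of plants. Multiplying $t$ by $a$ and dividing $u,v$ by $\sqrt a$, we obtain \eqref{eq1}--\eqref{eq2} with $D=D_1/a$, $b=b_1/a$ and $\kappa=\kappa_1a^{-3/2}$. Hence the results of Section \ref{sec:main} apply to both models.

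\subsection{Spikes on an interval}
Let $\Omega$ be an interval and $\Gamma$ a finite set. Problem \eqref{V} can be solved explicitly. A gap of length $2l$ between two points of $\Gamma$ sends the flux
\[
\kappa\sqrt{D/b}\,\tanh\big(l\sqrt{b/D}\big)\le\kappa l
\]
to each of its ends. A gap of length $l$ between a point of $\Gamma$ and $\partial\Omega$ sends the same flux to that point. So \eqref{flux} holds for every configuration, however irregular, whose gaps are shorter than $J_*\sqrt D/(2\kappa)$. Each spike then grows at its own rate \eqref{gamma}, which is determined by the two adjacent gaps.

\subsection{Walls in arbitrary dimension}\label{sub:adm}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
(a) Let $-\Delta\psi=\kappa$ in $\Omega\setminus\Gamma_0$, with the boundary conditions from \eqref{V}. Then $0\le DV_{\Gamma_0}\le\psi$, so $J^0$ is bounded independently of $D$.

(b) For small $h>0$, let $\{x_j\}$ be a maximal $h$-separated subset of $\{x\in\Omega:\dist(x,\partial\Omega)\ge h\}$, and let $\Gamma_0$ be the union of the spheres $|x-x_j|=h/4$. Write $V=V_{\Gamma_0}$. Inside the $j$-th sphere, $V\le\kappa(h^2/16-|x-x_j|^2)/(2ND)$.

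Let $\psi$ be the increasing solution of $-Ds^{1-N}(s^{N-1}\psi')'=\kappa$ on $[1/4,3]$ with $\psi(1/4)=\psi'(3)=0$. Put $\Phi_j=h^2\psi(|x-x_j|/h)$. Every $x\in\bOmega$ lies within distance $2h$ of some $x_j$, and outside the spheres we set $\Phi(x)=\Phi_j(x)$ for the nearest $x_j$. If $V-\Phi$ had a positive maximum at $x$, then $V-\Phi_j$ would have a local maximum there. For $x\in\Omega$ this contradicts $D\Delta(V-\Phi_j)=bV>0$. For $x\in\partial\Omega$ we have $(x-x_j)\cdot\nu(x)\ge h-O(h^2)>0$, so $\partial_\nu(V-\Phi_j)<0$, which is again a contradiction. Therefore $V\le\Phi$, and $J^0=O(h)$.
\end{proof}

\section{Dynamics across a wall}\label{sec:1d}

From now on $D=1$. This is achieved by dividing $x$ by $\sqrt D$, which replaces $J_\pm$ by $J_\pm/\sqrt D$. We use the functions
\[
z=1/u,\qquad w=\log u,\qquad q=uv,
\]
in terms of which equation \eqref{eq1} reads
\begin{equation}\label{zw}
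z_t=z-v\qquad\text{or}\qquad w_t=q-1 .
\end{equation}
The initial time is moved to a large number $t_0$, so that the width of the crest will be roughly $e^{-t}$. We put
\[
\theta=\tfrac1{50}\min\{b,1\},\qquad \omega(t)=e^{-\theta t},\qquad \Xi(t)=e^{2\theta t},\qquad \jx=(1+\xi^2)^{1/2}.
\]
In this section, $C$ and the constants in $O(\cdot)$ are absolute.

\subsection{Rescaled variables}
Let $z(n,t)$ and $v(n,t)$ be smooth positive functions of one space variable $n$ with $z_t=z-v$, and let $\phi(t)$ be a smooth curve of non-degenerate minima of $z$. Fix a constant $\beta>0$, which will later account for the angle between the line and the wall. Define
\[
\ell=z(\phi,t),\qquad \ve=\Big(\frac{2\ell}{z_{nn}(\phi,t)}\Big)^{1/2},\qquad M=\frac{\ve}{\beta\ell},\qquad \gamma=-\frac{\dot\ve}{\ve},\qquad c=\frac{\dot\phi}{\ve},
\]
\[
\xi=\frac{n-\phi}{\ve},\qquad z=\ell\,\zeta(\xi,t),\qquad v=\ell\,W(\xi,t).
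\]
Primes denote derivatives in $\xi$. Thus $\zeta(0)=1$, $\zeta'(0)=0$ and $\zeta''(0)=2$. We call the interval $|\xi|\le\Xi(t)$ the {\it core}. Assuming that $\zeta''>0$ there, we put
\[
g=\frac{\zeta'''}{\zeta''},\qquad G=\frac{W''}{\zeta''},\qquad \|g\|_*=\sup_{|\xi|\le\Xi}\big(\jx|g|+\jx^2|g'|\big).
\]
The equation $z_t=z-v$ gives
\begin{equation}\label{basic}
\dot\ell=\ell-v(\phi,t),\qquad \dot\phi=\frac{v_n}{z_{nn}}(\phi,t),\qquad \partial_t\log z_{nn}=1-G,
\end{equation}
where the last derivative is taken at fixed $n$. In the new variables we obtain
\begin{gather}
c=\tfrac12W'(0),\qquad 2\gamma=W(0)-G(0)+cg(0),\qquad \frac{\dot M}{M}=W(0)-1-\gamma,\label{mod}\\
\zeta_t+(\gamma\xi-c)\zeta'=W(0)\zeta-W,\qquad g_t+(\gamma\xi-c)g'+\gamma g=-G'.\label{transport}
\end{gather}

Let $J_\pm>0$, and put
\[
J=J_++J_-,\qquad \mu=J^2/\pi^2,\qquad m=\pi M/J,\qquad\text{so that}\quad M^2=\mu m^2 .
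\]
Throughout, $\eta>0$ is smaller than a suitable absolute constant, $\mu\le\eta^2$, and $t_0$ is so large that $\omega(t_0)\le\mu$. Since $10\theta<1/4$, this implies
\begin{equation}\label{small}
\Xi^{-1}\le\mu\omega,\qquad e^{-t/4}\le\mu\omega\,\Xi^{-4}\qquad\text{for } t\ge t_0 .
\end{equation}

\begin{definition}\label{def:spike}
The pair $(z,v)$ is a {\it spike with fluxes $J_\pm$} on $[t_0,T]$ if the following holds in the core for all $t\in[t_0,T]$.
\begin{itemize}
\item[(S1)] $\zeta''>0$, $\ \|g\|_*\le\eta$, $\ W\le3\zeta$ and $1/3\le m\le3$.
\item[(S2)] $W''=M^2W\zeta^{-2}+\E$, where $|\E|+|\E'|+|\E''|\le e^{-t/4}$.
\item[(S3)] $|W(\pm\Xi)/\Xi-MJ_\pm|\le\mu\omega$.
\item[(S4)] At $t=t_0$, we have $\|g\|_*\le\mu$ and $|m-1|\le\mu$.
\end{itemize}
\end{definition}

\subsection{Shape of a spike}
We first show that (S1) improves itself.

\begin{lemma}\label{lem:shape}
For a spike, the cores form a decreasing family of intervals of the $n$-axis, and
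\[
\|g\|_*+|m-1|+|\gamma-1|+|c|+|W(0)-2|+\sup_{|\xi|\le\Xi}|W'|\le C\mu .
\]
\end{lemma}

\begin{proof}
{\it Step 1: fixed time.} Since $g=(\log\zeta'')'$, integration gives
\begin{equation}\label{zeta}
\Big|\log\frac{\zeta''}{2}\Big|,\ \Big|\log\frac{\zeta'}{2\xi}\Big|,\ \Big|\log\frac{\zeta}{\jx^2}\Big|\le\|g\|_*\log(2\jx).
\end{equation}
As $W\zeta^{-2}\le3/\zeta$, we get $\int_{-\Xi}^\Xi|W''|\le C\mu$ from (S2) and \eqref{small}. The mean value of $W'$ on $[0,\Xi]$ is $O(\mu)$ by (S3). Hence
\begin{equation}\label{W}
|W'|\le C\mu,\qquad W\le C\jx,\qquad |W''|\le C\mu\jx^{-3+2\eta}.
\end{equation}
It follows that $W(\pm\Xi)\mp\Xi W'(\pm\Xi)=W(0)-\int_0^{\pm\Xi}\xi W''\,d\xi=O(1)$. Now (S3), and then integration of (S2), give
\begin{equation}\label{bc}
W'(\pm\Xi)=\pm MJ_\pm+O(\mu\omega),\qquad \int_{-\Xi}^{\Xi}W\zeta^{-2}\,d\xi=\frac\pi m+O(\omega).
\end{equation}
By \eqref{zeta}, $\int_{-\Xi}^\Xi\zeta^{-2}=\pi/2+O(\|g\|_*+\mu)$. Since $W=W(0)+O(\mu|\xi|)$, we conclude that
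\begin{equation}\label{W0}
W(0)=\frac2m+O(\|g\|_*+\mu).
\end{equation}
Next, $G=M^2W\zeta^{-2}/\zeta''+\E/\zeta''$. The first term is $O(\mu\jx^{-3+3\eta})$, and by (S1), \eqref{zeta} and \eqref{W} each of its first two derivatives gains a factor $\jx^{-1+2\eta}$. The second term is controlled by \eqref{small}. Thus
\begin{equation}\label{G}
|G^{(j)}|\le C\mu\jx^{-j-1},\qquad j=0,1,2 .
\end{equation}
By \eqref{mod}, $|c|\le C\mu$ and $\gamma=1/m+O(\eta)\ge1/4$.

{\it Step 2: evolution.} The cores decrease because
\[
\frac{d}{dt}(\ve\Xi)+|\dot\phi|=\ve\big(|c|-(\gamma-2\theta)\Xi\big)<0 .
\]
Let $n$ be in the core at time $t$ and let $d=|n-\phi(t)|$. For $s\le t$ we have $|\phi(t)-\phi(s)|\le C\mu\ve(s)$, so at time $s$ the quantity $\ve\jx$ is comparable to $\ve(s)+d$. Differentiate the last equation in \eqref{basic} $j$ times in $n$, where $j=1,2$. By (S4), \eqref{G} and $\ve\le-4\dot\ve$,
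\[
|\partial_n^j\log z_{nn}(n,t)|\le\frac{C\mu}{(\ve(t_0)+d)^j}+\int_{t_0}^t\frac{C\mu\,\ve(s)\,ds}{(\ve(s)+d)^{j+1}}\le\frac{C\mu}{(\ve(t)+d)^j}.
\]
This says that $\|g\|_*\le C\mu$. Now \eqref{mod} and \eqref{W0} give $\dot m=1-m+O(\mu)$. Hence $m=1+O(\mu)$, and the bounds for $W(0)$ and $\gamma$ follow.
\end{proof}

\subsection{Comparison of two spikes}

\begin{lemma}\label{lem:contr}
Consider two spikes with the same fluxes, whose time intervals contain $[s,T]$ and $[s+\tau,T+\tau]$, where $\tau\ge0$. The constants $\beta$ may differ. For any quantity $F$ in the rescaled variables write $[F](t)=F_2(t+\tau)-F_1(t)$, and let
\[
\Dd(t)=\big|[\log M]\big|+\sup_{|\xi|\le\Xi(t)}\big|[g]\big|.
\]
Then, for $s\le t\le T$ and $|\xi|\le\Xi(t)$,
\begin{gather*}
\Dd(t)\le Ce^{-(t-s)/2}\Dd(s)+C\omega(t),\\
|[\gamma]|+|[c]|+\jx^{-1}\big(|[W]|+|[\log\zeta]|\big)\le C\big(\Dd(t)+\omega(t)\big).
\end{gather*}
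\end{lemma}

\begin{proof}
By the last bound in \eqref{W}, the second spike at time $t+\tau$ also satisfies \eqref{bc} with $\Xi=\Xi(t)$ and $\omega=\omega(t)$. Put
\[
d_m=[\log M],\qquad d_g=\sup|[g]|,\qquad d_W=\sup|[W']|.
\]
Integration gives $|[\log\zeta'']|,\ |[\log|\zeta'|]|,\ |[\log\zeta]|\le|\xi|d_g$. So, if $F$ is a product of powers of $\zeta,\zeta',\zeta''$, then
\begin{equation}\label{mono}
|[F]|\le C|\xi|\,d_g\max\{|F_1|,|F_2|\}.
\end{equation}
Since $|[W]-[W(0)]|\le|\xi|d_W$ and $\jx^2\zeta^{-2}$ is integrable, the formula
\[
W'(\xi)=-MJ_-+M^2\int_{-\Xi}^\xi W\zeta^{-2}+O(\mu\omega)
\]
yields $d_W\le C\mu\big(|d_m|+d_g+|[W(0)]|+d_W+\omega\big)$. The second relation in \eqref{bc} and Lemma \ref{lem:shape} yield
\[
\big(\tfrac\pi2+O(\mu)\big)[W(0)]=-\big(\pi+O(\mu)\big)d_m+O(d_g+d_W+\omega).
\]
Therefore
\[
d_W\le C\mu(|d_m|+d_g+\omega),\qquad [W(0)]=-2d_m+O(\mu|d_m|+d_g+\omega).
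\]
We apply these bounds, \eqref{mono} and \eqref{small} to $G$ and to
\[
G'=\frac{M^2}{\zeta^2\zeta''}\Big(W'-2W\frac{\zeta'}{\zeta}-Wg\Big)+\Big(\frac{\E}{\zeta''}\Big)',
\]
and obtain $|[G]|+|[G']|\le C\mu(|d_m|+d_g+\omega)$. By \eqref{mod}, this proves the second assertion of the lemma and shows that
\[
\dot d_m=-d_m+O(\mu|d_m|+d_g+\omega).
\]
From \eqref{transport} and $\|g_2\|_*\le C\mu$,
\begin{align*}
[g]_t+(\gamma_1\xi-c_1)[g]'+\gamma_1[g]&=-[G']-([\gamma]\xi-[c])g_2'-[\gamma]g_2\\
&=O\big(\mu(|d_m|+d_g+\omega)\big).
\end{align*}
Backward characteristics stay in the core, because the cores decrease. Hence, in the sense of upper Dini derivatives,
\[
\dot d_g\le-(1-C\mu)d_g+C\mu(|d_m|+\omega).
\]
If $A$ is a large absolute constant and $\mu$ is small, then $F=|d_m|+Ad_g$ satisfies $\dot F\le-F/2+C\omega$. This gives the first assertion.
\end{proof}

\begin{cor}\label{cor:limit}
For a spike on $[t_0,\infty)$, the quantities $M,\gamma,c,\zeta,W$ converge exponentially, locally uniformly in $\xi$, to limits $M_*,\gamma_*,c_*,\zeta_*,W_*$ which are the same for all spikes with these fluxes. The number $\gamma_*$ and the functions
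\[
\U(\xi)=\frac{M_*}{\zeta_*(\xi+c_*/\gamma_*)},\qquad \V(\xi)=\frac{W_*(\xi+c_*/\gamma_*)}{M_*}
\]
satisfy \eqref{profile} and \eqref{gamma} with $D=1$.
\end{cor}

\begin{proof}
Lemma \ref{lem:contr}, applied to the spike and its time shifts, gives the convergence. Applied to two spikes, it gives the equality of the limits. The limit of $\dot M/M$ must vanish, so $W_*(0)=1+\gamma_*$. Passing to the limit in \eqref{transport} and (S2), we obtain
\[
(\gamma_*\xi-c_*)\zeta_*'=(1+\gamma_*)\zeta_*-W_*,\qquad W_*''=M_*^2W_*\zeta_*^{-2},
\]
and \eqref{W}, \eqref{bc} give $W_*'(\pm\infty)=\pm M_*J_\pm$. This is \eqref{profile}. By \eqref{mod}, $\gamma_*=1-\lim\,(G(0)-cg(0))$. Here $cg(0)=O(\mu^2)$ and $G(0)\to M_*^2W_*(0)/2=\mu+O(\mu^2)$, which proves \eqref{gamma}.
\end{proof}

\section{Regularity along a wall}\label{sec:reg}

The next lemma says that, as long as $uv$ is bounded, a Lipschitz bound for $\log u$ in one direction controls the high derivatives in that direction at the same scale. The size of $u$ plays no role.

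Let $B(t)\subset\R^N$ be the ball with a fixed center $x_0$ and radius $e^{-t/2}$, and let $\partial$ be one fixed coordinate derivative. Put
\[
\chi=\big(1-e^{t/2}|x-x_0|\big)_+,\qquad \|F\|_j^2=\int\chi^{2j}|\partial^jF|^2\,dx .
\]
Let $Lv=\partial_i(a^{ij}\partial_jv)+a^i\partial_iv$ be uniformly elliptic, with coefficients bounded in $C^{k+1}$.

\begin{lemma}\label{lem:energy}
Let $k\ge25$, $\sigma\ge1/2$ and $\Lambda(t)=e^{\sigma t}$. Let $w,v$ be smooth solutions of
\[
w_t=q-1,\qquad v_t=Lv-e^wq+\kappa-bv,\qquad q=e^wv,
\]
for $x\in B(t)$ and $t_0\le t\le T$. Assume that there
\[
0\le q\le3,\qquad |\partial w|\le\Lambda,\qquad \|\nabla v\|_{L^2(B(t))}\le K,
\]
and that $\|w\|_k+\|v\|_k\le K\Lambda^k$ at $t=t_0$. Then
\[
\|w\|_k+\|v\|_k\le C\Lambda^k\qquad\text{on }[t_0,T],
\]
where $C$ depends only on $N$, $k$, $K$ and the bounds for $L$.
\end{lemma}

\begin{proof}
Let $E=\|w\|_k^2+\|v\|_k^2$. Since $\chi_t\le0$,
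\begin{equation}\label{E}
\tfrac12\dot E\le\|w\|_k\|q\|_k+\int\chi^{2k}\partial^kv\,\partial^kLv\,dx-\int\chi^{2k}\partial^kv\,\partial^k(e^wq)\,dx .
\end{equation}
In the first integral we integrate by parts. We have $|\nabla\chi|\le\Lambda$ and $|\partial^kv|\le|\partial^{k-1}\nabla v|$, and the commutators of $\partial^k$ with the coefficients are bounded by $C\sum_{j<k}|\partial^j\nabla v|$. So, for some $c_0>0$, this integral is at most
\[
-c_0\|\nabla v\|_k^2+C\sum_{j<k}\Lambda^{2(k-j)}\|\nabla v\|_j^2\le C\Lambda^{2k},
\]
by inequality \eqref{B3} applied to $\nabla v$.

For the second integral, we use $v=e^{-w}q$ and the Leibniz rule:
\[
\partial^kv=e^{-w}(\partial^kq-q\,\partial^kw+R_-),\qquad \partial^k(e^wq)=e^{w}(\partial^kq+q\,\partial^kw+R_+).
\]
Here $R_\pm$ are linear combinations of the products estimated in \eqref{B4}. The large factors $e^{\pm w}$ cancel, and $q\le3$ gives
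\[
\partial^kv\,\partial^k(e^wq)\ge\tfrac34|\partial^kq|^2-10|\partial^kw|^2-C(R_+^2+R_-^2).
\]
By \eqref{B4}, the second integral in \eqref{E} is at least $\frac12\|q\|_k^2-11\|w\|_k^2-C\Lambda^{2k}$. Altogether,
\[
\dot E\le24E+C\Lambda^{2k}.
\]
The coefficient $24$ does not depend on $k$, and $2k\sigma\ge25$. The Gronwall inequality completes the proof.
\end{proof}

\section{Stability of the singular patterns}\label{sec:proof}

\subsection{Existence of solutions and bootstrap assumptions}
For data in $\X$, problem \eqref{eq1}--\eqref{ini} has a unique positive solution, which can be continued as long as $u$ is bounded, and $v\le\max\{\|v_0\|_\infty,\kappa/b\}$; see \cite[Sec.~4.1]{MKS17} and \cite{MKSZ16}. By parabolic regularity, the solution is smooth in $\Omega$ and $v_t$ is continuous in $\bOmega$, both up to the initial time.

The constants are chosen in the following order. First, $\alpha=\theta/10$. Then $\eta$ is small depending on $N$ and $\theta$, and $J_*=\eta$. Then $k$ is large depending on $N$ and $\eta$. Finally, given $\Gamma_0$ with \eqref{flux}, we take $t_0$ large. In this section, $C$ may depend on everything except $t_0$, $T$, the initial data and the point $(x,t)$. We write
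\[
A\lesssim B\qquad\text{if}\qquad A\le Ce^{C_0\eta t}B,\quad\text{where $C_0$ depends only on $N$.}
\]
Thus, for instance, $A\lesssim e^{-\theta t/10}B$ implies $A\le e^{-\theta t/20}B$.

We use the coordinates $x=y+n\,\nn_0(y)$, with $y\in\Gamma_0$ and $|n|<4n_0$, in a thin tube around $\Gamma_0$. The gradient on $\Gamma_0$ at fixed $n$ is denoted by $\nabla_y$. On each normal line we use the notation of Section \ref{sec:1d}, so that $\phi,\ell,\ve,\gamma,c$ are now functions of $(y,t)$. The union of the cores of all lines is again called the core. The following lemma is proved in Appendix \ref{app:data}.

\begin{lemma}\label{lem:data}
Let $\ve_0=e^{-t_0}$. There is a nonempty $C^k$-open set $\Oo\subset\X$ of data, prescribed at time $t_0$, with the following properties.
\begin{itemize}
\item[(I1)] In $\bOmega$ we have $u_0v_0\le5/2$, $|v_0-V_{\Gamma_0}|\le C\ve_0$, $|\Delta v_0-u_0^2v_0|\le C$, and the ratio of $z_0$ to $\ve_0+\dist(x,\Gamma_0)^2/\ve_0$ lies between $1/C$ and $C$.
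\item[(I2)] In the tube, $|\nabla_y^i\partial_n^jw_0|+|\nabla_y^i\partial_n^jv_0|\le C(\ve_0+|n|)^{-j}$ for $1\le i+j\le k$.
\item[(I3)] On each normal line $z_0$ has a non-degenerate minimum $\phi$, $\zeta''>0$ in the core, and
\[
\|\phi\|_{C^3}+\|\log(\ve/\ve_0)\|_{C^1}+\|\ve/\ell-J^0/\pi\|_\infty+\sup_y\|g\|_*\le\ve_0 .
\]
\end{itemize}
\end{lemma}

Fix data in $\Oo$. Let $d(x,t)=\min\{|n-\phi(y,t)|,n_0\}$ in the tube and $d=n_0$ elsewhere. We say that $H(T)$ holds if the solution exists on $[t_0,T]$, the minima $\phi(y,t)$ continue smoothly to this interval, and for $t_0\le s\le t\le T$:
\begin{itemize}
\item[(H1)] $\|\phi(t)\|_{C^{2,\alpha}}\le1/t_0$, $\ |\phi(t)-\phi(s)|\le e^{-(1-\eta)s}$, $\ |\nabla_y\phi(t)-\nabla_y\phi(s)|\le e^{-s/2}$;
\item[(H2)] $|t+\log\ve|\le\eta t$, $\ \frac12\le\pi\ve/(J^0\ell)\le2$, $\ \zeta''>0$ in the core, and $\|g\|_*\le\eta$;
\item[(H3)] $q\le3$ and $z\ge e^{-3\eta t}(e^{-t}+e^td^2)$ in $\bOmega$;
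\item[(H4)] $|w_n|\le e^{(1+2\eta)t}$ and $|\nabla_yw+w_n\nabla_y\phi|\le e^{t/2}$ for $|n|\le n_0$.
\end{itemize}
By Lemma \ref{lem:data}, $H(t_0)$ holds with strict inequalities. In the next three subsections we assume $H(T)$.

\subsection{The diffusing component}
Let $\Gamma$ be the graph of $\phi(\cdot,T)$ and let $V=V_\Gamma$. We regard the fluxes $J_\pm$ of $\Gamma$ as functions of $y$. Let $\beta(y)$ be the Euclidean length of the gradient of $n-\phi(y,T)$ at the point of $\Gamma$ over $y$.

Map $\Gamma$ onto $\Gamma_0$ by a diffeomorphism close to the identity in $C^{2,\alpha}$. By (H1) and the Schauder estimates \cite[Ch.~6]{GT}, $V$ is bounded in $C^{2,\alpha}$ on each side of $\Gamma$, and in these coordinates it tends to $V_{\Gamma_0}$ in $C^2$ on each side as $t_0\to\infty$. Hence $J_\pm$ and $\beta$ are uniformly Lipschitz, and they tend uniformly to $J_\pm^0$ and $1$. In particular, $1/C\le\mu\le\eta^2$ on every line. Since $J^0_\pm>0$ and $0<V_{\Gamma_0}<\kappa/b$ in $\bOmega\setminus\Gamma_0$, we also have
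\begin{equation}\label{Vprop}
C^{-1}d(\cdot,T)\le V\le Cd(\cdot,T),\qquad V\le\kappa/b,\qquad |\nabla V|^2+V(\kappa-bV)\ge C^{-1}.
\end{equation}
Put
\[
\varrho(x,t)=e^{-t}+V(x).
\]
Then $\varrho\lesssim e^{-t}+d(x,t)\lesssim\varrho$ by (H1), and $u\lesssim e^{-t}\varrho^{-2}$ by (H3).

\begin{lemma}\label{lem:outer}
In $\bOmega\times[t_0,T]$,
\[
|v_t|\le C,\qquad v\lesssim\varrho,\qquad q\lesssim e^{-t}/\varrho,\qquad |v-V|\lesssim e^{-t}+e^{-2\theta t}V .
\]
\end{lemma}

\begin{proof}
Let $\Ll=\partial_t-\Delta+b$. The function $v_t$ satisfies the Neumann condition and $(\Ll+u^2)v_t=-2uq(q-1)$. The right-hand side is bounded in modulus by $12u\le6b^{-1/2}(u^2+b)$. The maximum principle and (I1) give $|v_t|\le C$.

In $\Omega\setminus\Gamma$ we have $\Ll(v-V)=-u^2v$ and
\begin{equation}\label{LV}
\Ll(e^{-2\theta t}V)=e^{-2\theta t}(\kappa-2\theta V)\ge\tfrac\kappa2e^{-2\theta t}.
\end{equation}
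On $\Gamma$, (H1) and (H2) give $|\xi|\le e^{2\eta t}$, so $0\le v-V\le3z\lesssim e^{-t}$ there, by \eqref{zeta}. The maximum principle gives $|V-V_{\Gamma_0}|\le C\|\phi(T)\|_\infty$, so $|v-V|\lesssim e^{-t}$ also at $t=t_0$. By \eqref{LV}, the function
\[
\Psi_1=e^{-(1-C_0\eta)t}+\tfrac2\kappa e^{-2\theta t}V
\]
satisfies $\Ll\Psi_1\ge0$. Hence $v-V\le C\Psi_1$ for a suitable $C_0$. This gives $v\lesssim\varrho$, the bound for $q$, and $u^2v\le Ce^{C_1\eta t}e^{-2t}\varrho^{-3}$ with $C_1=C_1(N)$.

For the lower bound, let $F=e^{-t}V/\varrho$. Then $0\le F\le e^{-t}$, $F_t\ge-e^{-t}$, and by \eqref{Vprop}
\[
-\Delta F=e^{-2t}\varrho^{-3}\big(2|\nabla V|^2+\varrho(\kappa-bV)\big)\ge C^{-1}e^{-2t}\varrho^{-3}.
\]
So $\Psi_2=e^{C_1\eta t}F+\frac2\kappa e^{-2\theta t}V$ satisfies $C\Ll\Psi_2\ge u^2v$, and the maximum principle gives $V-v\le C(\Psi_1+\Psi_2)$.
\end{proof}

We note three consequences. Multiplying \eqref{eq2} by $v$, we get $\|\nabla v\|_{L^2(\Omega)}\le C$. From (H3) and $z_t\le z$ we get $|w|\le Ct$. Finally,
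\begin{equation}\label{far}
|\nabla w|\le C\qquad\text{for } n_0\le|n|\le2n_0 .
\end{equation}
Indeed, $\Delta v$ is bounded for $n_0/2\le|n|\le3n_0$, so $\nabla v$ is bounded in the smaller region. There $\nabla w_t=u\nabla v+q\nabla w$ with $u,q\lesssim e^{-t}$.

\subsection{Reduction to normal lines}
Fix $y_0\in\Gamma_0$, and identify nearby points of $\Gamma_0$ with their geodesic normal coordinates $y\in\R^{N-1}$ centered at $y_0$. Put
\[
p=\nabla_y\phi(y_0,T),\qquad r=n-\phi(y_0,T)-p\cdot y .
\]
We call $(y,r)$ the {\it coordinates adapted to $y_0$}. They do not depend on $t$, and the Laplacian in these coordinates has the form required in Section \ref{sec:reg}, uniformly in $y_0$ and $T$. The coordinate derivatives are $X_i=\partial_{y_i}+p_i\partial_n$ and $\partial_n$. We write $X^i$ for any product of $i$ of the fields $X_1,\dots,X_{N-1}$.

\begin{lemma}\label{lem:deriv}
For $t_0\le t\le T$, $|y|\le e^{-2t/3}$, $|n|\le n_0$ and $i+j\le6$,
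\[
|X^i\partial_n^jw|\lesssim e^{(i/2+j)t},\qquad |X^i\partial_n^jv|\lesssim\varrho\,e^{(i/2+j)t}.
\]
\end{lemma}

\begin{proof}
Let $x_0$ be a point of the line $y=0$ with $|n|\le3n_0/2$. In the ball $B(t)$ around it, (H1) gives $|\nabla_y\phi(y,t)-p|\le Ce^{-t/2}$. So by (H4) and \eqref{far},
\[
|Xw|\le\Lambda_1:=e^{(1/2+3\eta)t},\qquad |\partial_nw|\le\Lambda_2:=e^{(1+2\eta)t}\qquad\text{in }B(t).
\]
Since $|p|\le2e^{-t_0/2}$, (I2) gives $|X^kw_0|+|X^kv_0|\le Ce^{kt_0/2}$ and $|\partial_n^kw_0|+|\partial_n^kv_0|\le Ce^{kt_0}$. Hence Lemma \ref{lem:energy} applies to each $X_i$ with $\Lambda=\Lambda_1$, and to $\partial_n$ with $\Lambda=\Lambda_2$.

Let $Q$ be the box centered at $x_0$ with sides $1/\Lambda_1$ in $y$ and $1/\Lambda_2$ in $r$. On $Q$ we have $\chi\ge1/2$. The wall $\Gamma$ lies in $|r|\le C|y|^2\le Ce^{-t}$ there, so $\varrho$ is comparable to $\varrho(x_0,t)$ on $Q$. Rescale $Q$ to the unit cube. The pure derivatives of $w$ and $v$ of order $k$ are then bounded in $L^2$ by $C|Q|^{-1/2}\le Ce^{Nt}$, while $|w|\le Ct$ and $v\lesssim\varrho$. Choose $k\ge25$ so large that $k>N+6$ and $6(N+1)/(k-N/2)\le\eta$. Since $\varrho\ge e^{-t}$, inequality \eqref{B2} gives the assertion.
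\end{proof}

\begin{lemma}\label{lem:line}
Let $t_1\in[t_0,T]$, and let $y_0,y_1\in\Gamma_0$ be at distance at most $e^{-t_1/2}$. The restriction of $(z,v)$ to the normal line through $y_0$, with $\beta=\beta(y_0)$, is a spike with fluxes $J_\pm(y_1)$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Conditions (S1) and (S4) follow from (H2), (H3) and (I3), because $\beta$ and $J/J^0$ tend to $1$ as $t_0\to\infty$.

We check (S2) in the coordinates adapted to $y_0$. In the core, $|r|+\varrho\lesssim e^{(-1+2\theta)t}$. On the line $y=0$, the coefficient of $\partial_n^2$ in the Laplacian is $\beta^2+O(|r|)$, and every other second-order term contains a field $X$. By Lemma \ref{lem:deriv},
\[
|\partial_n^j(\Delta v-\beta^2v_{nn})|+|\partial_n^j(\kappa-bv)|\lesssim e^{(j+1/2+2\theta)t},\qquad j=0,1,2 .
\]
The same lemma and equation \eqref{eq2} give $|\partial_n^4v_t|\lesssim e^{(5+2\theta)t}$. We interpolate this with $|v_t|\le C$, using \eqref{B1} on intervals of length $e^{-t}$, and obtain $|\partial_n^jv_t|\lesssim e^{(j+1/2+\theta)t}$ for $j\le2$. Therefore
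\[
\E=\frac{\ve^2}{\beta^2\ell}\,(\beta^2v_{nn}-u^2v)
\]
and its first two derivatives in $\xi$ are $\lesssim e^{(-1/2+2\theta)t}$. This proves (S2).

At the ends of the core, $r=\pm\ve\Xi+O(e^{-(1-\eta)t})$ and $V=J_\pm(y_0)|r|/\beta+O(r^2)$. By Lemma \ref{lem:outer}, $|v-J_\pm(y_0)\ve\Xi/\beta|\lesssim e^{-t}$ there. Dividing by $\ell\,\Xi$, we get
\[
|W(\pm\Xi)/\Xi-MJ_\pm(y_0)|\lesssim e^{-2\theta t}.
\]
Since $|J_\pm(y_0)-J_\pm(y_1)|\le Ce^{-t/2}$ for $t\le t_1$, condition (S3) follows.
\end{proof}

\subsection{Closing the bootstrap}

\begin{prop}\label{prop:boot}
If $H(T)$ holds, then all inequalities in {\rm(H1)--(H4)} are strict at $t=T$.
\end{prop}

\begin{proof}
{\it Step 1: size of the core.} By Lemmas \ref{lem:line} and \ref{lem:shape}, on each line
\[
|\gamma-1|+|m-1|+\|g\|_*\le C'\eta^2,\qquad |\phi(t)-\phi(s)|\le C'\eta^2\ve(s),
\]
where $C'$ is absolute. This improves (H2) and the second inequality in (H1).

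{\it Step 2: bounds for $q$ and $z$.} In the core, $q=W/\zeta\le2+O(\eta^2)$ by Lemma \ref{lem:shape}. Outside the core, $d\ge\ve\Xi$, so $q\lesssim e^{-2\theta t}$ by Lemma \ref{lem:outer}. Next, by \eqref{zeta} and (H2),
\begin{equation}\label{zlow}
z\ge C^{-1}e^{-2\eta t}(e^{-t}+e^td^2)
\end{equation}
in the core. By (I1), this also holds everywhere at $t=t_0$. Let $x$ be outside the core at time $T$. Let $s$ be the time at which it left the core, or $s=t_0$ if it was never there. Since $z_t=(1-q)z$ and $q\lesssim e^{-2\theta t}$ after time $s$, we have $z(x,T)\ge\frac12e^{T-s}z(x,s)$. Moreover, $d(x,T)\le2d(x,s)$ by Step 1. So \eqref{zlow} holds at $(x,T)$ with a larger $C$, and (H3) is improved.

{\it Step 3: shape of the wall.} This step is needed only for $N\ge2$. We claim that
\begin{equation}\label{crude}
|\nabla_y^i\gamma|+e^t|\nabla_y^i\dot\phi|\lesssim e^{it/2},\qquad i\le3 .
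\end{equation}
To prove this at $y_0$, multiply the adapted coordinates $y$ and $r$ by $e^{t/2}$ and $e^t$, and multiply $z$ and $v$ by $e^t$. At the minimum on the line $y=0$, the rescaled $z$, $v$ and their derivatives up to order six are $\lesssim1$ by Lemma \ref{lem:deriv}. So are the rescaled $1/z$ and $1/z_{nn}$, by (H2). Differentiating the equation $z_n=0$, we see that the rescaled graph of minima has derivatives $\lesssim1$ up to order three. On this graph, by \eqref{basic} and \eqref{mod},
\[
\dot\phi=\frac{v_n}{z_{nn}},\qquad 2\gamma=\frac vz-\frac{v_{nn}}{z_{nn}}+\frac{v_nz_{nnn}}{z_{nn}^2}.
\]
The rescaling multiplies the first expression by $e^t$ and leaves the second unchanged. The chain rule gives \eqref{crude}.

Now take two lines at distance at most $e^{-t/2}$. By Lemma \ref{lem:line}, they carry spikes with the same fluxes on $[t_0,t]$. By (I3) and the Lipschitz continuity of $J^0$ and $\beta$, we have $\Dd(t_0)\le Ce^{-t_0/2}$. Lemma \ref{lem:contr} with $\tau=0$ shows that, at time $t$,
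\begin{equation}\label{osc}
|[\log M]|+|[\gamma]|+|[c]|+\jx^{-1}|[\log\zeta]|\le Ce^{-\theta t}.
\end{equation}
We interpolate between \eqref{crude} and \eqref{osc}, using \eqref{B1} on balls of radius $e^{-t/2}$. With $l=2$ we get $|\nabla_y\gamma|\lesssim e^{(1-\theta)t/2}$. Integration in time and (I3) give
\begin{equation}\label{gradeps}
|\nabla_y\log\ve|\lesssim e^{(1-\theta)t/2}.
\end{equation}
Hence the oscillation of $\dot\phi=\ve c$ on such a ball is $\lesssim e^{-t-\theta t/2}$. With $l=3$ we get
\[
|\nabla_y\dot\phi|\lesssim e^{-t/2-\theta t/3},\qquad |\nabla_y^2\dot\phi|\lesssim e^{-\theta t/6}.
\]
Since $|\nabla_y^3\dot\phi|\lesssim e^{t/2}$ and $\alpha=\theta/10$, it follows that
\begin{equation}\label{phidot}
\|\dot\phi\|_{C^{2,\alpha}}\lesssim e^{-(1-\alpha)\theta t/6+\alpha t/2}\le e^{-\theta t/10}.
\end{equation}
Integrating in time, we improve the remaining inequalities in (H1).

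{\it Step 4: first derivatives of $w$.} Consider a point with $|n|\le n_0$ on the line through $y_0$, in the adapted coordinates. At time $T$ we have $r=\ve\xi$, and the two quantities in (H4) are $w_n$ and $Xw$.

Suppose first that $|\xi|\le e^{\theta T/2}$ at time $T$. Then $|w_n|=|\zeta'|/(\ve\zeta)\le Ce^{(1+\eta)T}$. For this fixed $r$, let
\[
F(y)=w\big(y,\phi(y,T)+r,T\big)=\log(\beta M)-\log\ve-\log\zeta(r/\ve).
\]
By \eqref{osc}, \eqref{gradeps} and $|\xi\zeta'/\zeta|\lesssim1$, the oscillation of $F$ on the ball of radius $e^{-T/2}$ around $y_0$ is $\lesssim e^{-\theta T/2}$. Lemma \ref{lem:deriv}, used at each point of this ball, and (H1) give $|\nabla_y^2F|\lesssim e^T$. By \eqref{B1},
\[
|Xw|=|\nabla_yF(y_0)|\lesssim e^{T/2-\theta T/4}.
\]

Suppose now that $|\xi|>e^{\theta T/2}$ at time $T$, and put $s=\max\{t_0,(1-\theta/4)T\}$. At the given point $\varrho\gtrsim e^{-T+\theta T/2}$, so $e^{-t}/\varrho\lesssim e^{-\theta T/4}$ for $s\le t\le T$. Here and below, the loss in $\lesssim$ is $e^{C_0\eta T}$. For any derivative $\partial$ we have $\partial w_t=q\,\partial w+u\,\partial v$. Hence Lemmas \ref{lem:outer} and \ref{lem:deriv} give
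\[
|Xw_t|\lesssim e^{t/2-\theta T/4},\qquad |w_{nt}|\lesssim e^{t-\theta T/4}\qquad\text{on }[s,T].
\]
If $s>t_0$, Lemma \ref{lem:deriv} gives $|Xw(s)|\lesssim e^{T/2-\theta T/8}$ and $|w_n(s)|\lesssim e^{T-\theta T/4}$. If $s=t_0$, the same bounds follow from (I2), since
\[
|\partial_nw_0|\lesssim1/\varrho\lesssim e^{t_0-\theta T/4},\qquad |Xw_0|\le C+2e^{-t_0/2}|\partial_nw_0|.
\]
Thus $|Xw(T)|\lesssim e^{T/2-\theta T/8}$ and $|w_n(T)|\lesssim e^{T-\theta T/4}$. In both cases (H4) is improved.
\end{proof}

\subsection{Proofs of the main results}\label{sub:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $t_0\ge1/\delta$ large and $\Oo$ from Lemma \ref{lem:data}. Let $T_*$ be the supremum of all $T$ for which $H(T)$ holds, and suppose that $T_*<\infty$. By (H3), $u$ is bounded, so the solution continues beyond $T_*$. The minima $\phi$ continue as well, by the implicit function theorem, because $\dot\phi$ is bounded and $z_{nn}(\phi,t)=2\ell/\ve^2$ is bounded below. So $H(T_*)$ holds, and Proposition \ref{prop:boot} extends it to larger times. This contradiction shows that $T_*=\infty$.

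By \eqref{phidot}, $\phi(\cdot,t)$ converges in $C^{2,\alpha}$ to a function $\phi_\infty$ of norm at most $\delta$. Lemmas \ref{lem:outer}--\ref{lem:line} use $\phi(\cdot,T)$ only through (H1). So they hold on $[t_0,\infty)$, with $\Gamma$ the graph of $\phi_\infty$. This gives $v\to V=V_\Gamma$ uniformly, and $u\lesssim e^{-t}\varrho^{-2}\to0$ away from $\Gamma$.

Let $\psi\in C^2(\bOmega)$ and $\partial_\nu\psi=0$. Adding \eqref{eq1} and \eqref{eq2}, we find
\[
\Big(\frac d{dt}+1\Big)\int_\Omega(u+v)\psi\,dx=\int_\Omega\big(v\Delta\psi+(\kappa-bv+v)\psi\big)\,dx .
\]
By the Green formula, the right-hand side tends to $\int_\Gamma J\psi\,dS+\int_\Omega V\psi\,dx$. Hence $\int_\Omega u\psi\,dx\to\int_\Gamma J\psi\,dS$. Such functions $\psi$ are dense in $C(\bOmega)$ and $u$ is positive with bounded integral, so \eqref{conv} follows.

Finally, by (H2) and (H3), $\phi(y,t)$ is the unique minimum point of $z(y,\cdot,t)$ on $|n|\le n_0$. For fixed $t$, it therefore depends continuously on the data in the supremum norm. By (H1), the convergence to $\phi_\infty$ is uniform on $\Oo$ and the limits are bounded in $C^{2,\alpha}$. This gives the continuity in $C^2$.
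\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:self}]
Let $x\in\Gamma$ lie over $y_0$, and orient $\nn$ like $\nn_0$. By Lemma \ref{lem:line} with $T=\infty$, Corollary \ref{cor:limit} applies to the line through $y_0$. As $\gamma$ converges exponentially, $e^{\gamma_*t}\ve(y_0,t)/\beta$ tends to some $\lambda>0$, and
\[
\frac{\phi_\infty(y_0)-\phi(y_0,t)}{\ve(y_0,t)}\to\frac{c_*}{\gamma_*}.
\]
Let $\tilde\ve=\lambda e^{-\gamma_*t}$, which is the function denoted by $\ve(t)$ in the theorem. Since $u=\beta M/(\ve\zeta)$ and $v=\ve W/(\beta M)$, we obtain $\tilde\ve u\to\U(\xi)$ and $v/\tilde\ve\to\V(\xi)$ at the points with adapted coordinates $y=0$ and $r=\beta\tilde\ve(\xi+o(1))$, locally uniformly in $\xi$.

At $x$, the gradient of $r$ equals $\beta\nn(x)$. So the point $x+\tilde\ve\xi\nn(x)$ has coordinates $y=O(\tilde\ve)$ and $r=\beta\tilde\ve\xi+O(\tilde\ve^2)$. By Lemma \ref{lem:deriv}, replacing $y$ by $0$ changes $w$ and $v/\tilde\ve$ by $\lesssim e^{-t/2}$. This completes the proof.
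\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
Here the initial time is $0$. Let $\bar v=\max\{\|v_0\|_\infty,\kappa/b\}$. Given a small $\sigma>0$, define $T$ by $\sigma e^T=3\bar v$. Let $\psi$ be smooth, with $0\le\psi\le1$ and $\psi=1$ near one normal line of $\Gamma_0$. Since $N\ge2$, the norm $\|\psi\|_{L^N(\Omega)}$ can be arbitrarily small. Put $1/\tilde u_0=1/u_0+\sigma\psi$. By \eqref{zw},
\[
\tilde z-z=\sigma e^t\psi-\int_0^te^{t-s}(\tilde v-v)\,ds .
\]
Let $E(t)=\sup_{s\le t}\|\tilde v(s)-v(s)\|_\infty$. As long as $t\le T$ and $E(t)$ is small, we have $\tilde z\ge z/2$, and the $L^N$--$L^\infty$ estimate for the heat semigroup gives
\[
E(t)\le C_T\int_0^t(t-s)^{-1/2}\big(\|\psi\|_{L^N}+E(s)\big)\,ds .
\]
By the Gronwall inequality, if $\|\psi\|_{L^N}$ is small, the perturbed solution exists up to time $T$ and $E(T)$ is as small as we wish. Then $\tilde z(T)\ge2\bar v$ on the set $\{\psi=1\}$, and $\tilde z_t\ge\tilde z/2$ there afterwards, because $\tilde v\le\bar v$. So either the solution is not global, or $\tilde u\to0$ uniformly near the line. Every normal graph over $\Gamma_0$ meets this line and has positive flux, so \eqref{conv} fails.
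\end{proof}

\appendix

\section{Initial data}\label{app:data}

\begin{proof}[Proof of Lemma \ref{lem:data}]
Let $M_0=J^0/\pi$, extended to a smooth positive function on $\bOmega$ which does not depend on $n$ in the tube. Let $h\in C^\infty(\bOmega)$ be equal to $n^2$ in the tube and positive off $\Gamma_0$. Put
\[
u_0=\frac{\ve_0M_0}{\ve_0^2+h}.
\]
On each normal line $\phi=0$, $\ve=\ve_0$, $\ve/\ell=M_0$ and $\zeta=1+\xi^2$. So the left-hand side in (I3) vanishes. The bounds for $z_0$ and $w_0$ are immediate.

To define $v_0$, let $\sigma=(1-M_0^2)^{1/2}$ and
\[
f(\tau)=M_0\,\frac{J^0_+\sin\big(\sigma(\frac\pi2+\tau)\big)+J^0_-\sin\big(\sigma(\frac\pi2-\tau)\big)}{\sin\sigma\pi},\qquad|\tau|\le\frac\pi2 .
\]
Then $f''+f=M_0^2f$, $f(\pm\pi/2)=M_0J^0_\pm$, and $0<f\le\pi M_0^2/\sin\sigma\pi=2+O(\eta^2)$. With $\xi=n/\ve_0$, put
\[
S=\ve_0M_0^{-1}\jx f(\arctan\xi),\qquad P=J^0_\pm|n|\quad\text{for }\pm n\ge0 .
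\]
A direct computation gives $S_{nn}=u_0^2S$ and $u_0S\le\max f$. The function $S$ is comparable to $\ve_0+|n|$. For $|\xi|\ge1$, the quotient $(S-P)/\ve_0$ is a smooth function of $y$ and $1/\xi$ on each side of $\Gamma_0$, up to $1/\xi=0$. The difference $V_{\Gamma_0}-P$ is smooth on each side and is $O(n^2)$.

Let $\psi$ be a smooth cutoff with $0\le\psi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
\[
v_0=V_{\Gamma_0}+\psi(n/n_0)(S-P)-\psi(n/\ve_0)(V_{\Gamma_0}-P)
\]
in the tube, and $v_0=V_{\Gamma_0}$ elsewhere. Then $|v_0-V_{\Gamma_0}|\le C\ve_0$. For $|n|\le n_0$,
\[
v_0=S+R,\qquad R=\big(1-\psi(n/\ve_0)\big)(V_{\Gamma_0}-P),
\]
so $v_0$ is smooth, and
\[
|\nabla_y^i\partial_n^jS|\le C(\ve_0+|n|)^{1-j},\qquad|\nabla_y^i\partial_n^jR|\le C(\ve_0+|n|)^{2-j}.
\]
This gives (I2). It also shows that $\Delta S-S_{nn}$, $\Delta R$ and $u_0^2R$ are bounded and that $u_0|R|\le C\ve_0$. So (I1) holds for $|n|\le n_0$, and elsewhere it is obvious. We have $v_0>0$, because $S>|R|$ for $|n|\le\sqrt{\ve_0}$, while $V_{\Gamma_0}\ge\sqrt{\ve_0}/C$ in the rest of $\bOmega$.

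Thus $(u_0,v_0)\in\X$. After increasing $C$, all the inequalities persist in a small $C^k$-neighborhood $\Oo$ of this pair.
\end{proof}

\section{Interpolation inequalities}

All inequalities below are consequences of the Gagliardo-Nirenberg inequalities \cite{N59}.

On a ball of radius $\rho$ on which the oscillation of $F$ is at most $A$, we have, for $0<i<l$,
\begin{equation}\label{B1}
\rho^i\|\nabla^iF\|_\infty\le CA+CA^{1-i/l}\big(\rho^l\|\nabla^lF\|_\infty\big)^{i/l}.
\end{equation}

Let $Q\subset\R^N$ be the unit cube, let $Q'$ be the concentric cube of side $1/2$, and let $k>N+6$. If $|F|\le A$ on $Q$ and $\|\partial_i^kF\|_{L^2(Q)}\le B$ for $i=1,\dots,N$, then
\begin{equation}\label{B2}
\|F\|_{C^6(Q')}\le CA\,(1+B/A)^{6/(k-N/2)}.
\end{equation}
Indeed, by interpolation in one variable, all pure derivatives of order at most $k$ are bounded in $L^2(Q)$ by $C(A+B)$. By the Plancherel theorem, the product of $F$ with a cutoff function has $H^k$-norm at most $C(A+B)$. It remains to interpolate between $L^\infty$ and $H^k$.

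\begin{lemma}
In the notation of Section \ref{sec:reg}, let $\Lambda\ge e^{t/2}$ and $\delta>0$. For $0\le j<k$,
\begin{equation}\label{B3}
\Lambda^{2(k-j)}\|F\|_j^2\le\delta\|F\|_k^2+C\Lambda^{2k}\|F\|_{L^2(B(t))}^2 .
\end{equation}
Let $|q|\le3$ and $|\partial w|\le\Lambda$ in $B(t)$, and let $R=\partial^jq\,\partial^{i_1}w\cdots\partial^{i_l}w$, where $l\ge1$, $1\le i_1,\dots,i_l\le k-1$ and $j+i_1+\dots+i_l=k$. Then
\begin{equation}\label{B4}
\int\chi^{2k}R^2\,dx\le\delta\big(\|q\|_k^2+\|w\|_k^2\big)+C\Lambda^{2k}.
\end{equation}
The constants depend only on $N$, $k$ and $\delta$.
\end{lemma}

\begin{proof}
Divide each chord of $B(t)$ in the direction of $\partial$ into intervals $I$ of length $|I|=\chi(x_I)/(2\Lambda)$, where $x_I$ is an end point of $I$. Since $|\nabla\chi|\le\Lambda$, we have $\Lambda|I|\le\chi\le3\Lambda|I|$ on $I$. Multiplying the standard inequality
\[
|I|^{-2(k-j)}\int_I|\partial^jF|^2\le\delta\int_I|\partial^kF|^2+C|I|^{-2k}\int_I|F|^2
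\]
by $(\Lambda|I|)^{2k}$, summing over $I$ and integrating over the chords, we obtain \eqref{B3}, after renaming $\delta$.

To prove \eqref{B4}, rescale $I$ to unit length. Then $|w'|\le1$, and with $Y=1+\|q^{(k)}\|_{L^2}+\|w^{(k)}\|_{L^2}$ the Gagliardo-Nirenberg inequalities for $q$ and $w'$ read
\[
\|q^{(j)}\|_{L^{2k/j}}\le CY^{j/k},\qquad \|w^{(i)}\|_{L^{2(k-1)/(i-1)}}\le CY^{(i-1)/(k-1)} .
\]
The sum of the exponents of the factors of $R$ is
\[
s=\frac jk+\frac{k-j-l}{k-1}<1,
\]
because either $l\ge2$, or $l=1$ and $j\ge1$. By the H\"older inequality, $\|R\|_{L^2}\le CY^s$. Using the Young inequality and scaling back, we get
\[
\int_IR^2\le\delta\int_I\big(|\partial^kq|^2+|\partial^kw|^2\big)+C|I|^{1-2k}.
\]
We multiply by $(\Lambda|I|)^{2k}$ and sum as before.
\end{proof}

\end{document}
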